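\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}_\infty}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\pr}{pr}

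\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Drinfeld quasi-modular forms of arbitrary depth]{The structure of Drinfeld quasi-modular forms\\ of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Drinfeld quasi-modular forms, hyperderivatives, tilting modules, harmonic cocycles, Hecke operators}
\subjclass{11F52, 11F25, 20G05}

\begin{document}

\begin{abstract}
Bandini, Valentino and de Vries showed that Drinfeld quasi-modular forms decompose into hyperderivatives of modular forms exactly when certain binomial coefficients are prime to $p$. We prove a structure theorem without this hypothesis, for all congruence subgroups over all global function fields. The cuspidal quasi-modular forms are free over the algebra of hyperderivatives. Under the hyperalgebra of $\SL_2$, the whole space is a direct sum of dual Verma modules and indecomposable tilting modules, whose multiplicities we determine.

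\noindent
We also describe the Hecke action through harmonic cocycles, and show that diagonalizability does not pass from modular to quasi-modular forms. For $\G_1(T)$, the hypothesis on binomial coefficients is equivalent to a Hecke-stable splitting of the depth filtration.
\end{abstract}

\maketitle

\section{Introduction}

The operator $D=\frac{1}{2\pi i}\frac{d}{dz}$ does not act on classical modular forms, but it acts on the ring of {\em quasi-modular forms}, obtained by adjoining the Eisenstein series $E_2$. By a theorem of Kaneko and Zagier \cite{KZ}, the quasi-modular forms of even weight $k>0$ are
\begin{equation}\label{e:KZ}
\tM_k=\bigoplus_{0\leqslant i<k/2} D^iM_{k-2i}\ \oplus\ \mathbb{C}\, D^{k/2-1}E_2 .
\end{equation}
This reduces most questions on quasi-modular forms, including those on Hecke operators, to modular forms. It also gives their decomposition under the natural action of $\mathfrak{sl}_2$ (see \cite{PSS}).

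In characteristic $p$, {\em Drinfeld quasi-modular forms} were introduced by Bosser and Pellarin \cite{BP}. Here $E_2$ is replaced by Gekeler's false Eisenstein series $E$, and the powers of $D$ by the hyperderivatives $\D_n$. Let $\tM^{\,\leqslant\ell}_{k,m}(\G)$ be the space of such forms of weight $k$, type $m$ and depth at most $\ell$. Bandini, Valentino and de Vries \cite[Theorem 1.2]{BVdV} proved, for $\G\subseteq\GL_2(\F_q[T])$, that this space has a decomposition like \eqref{e:KZ} if and only if
\begin{equation}\label{e:NVH}
\binom{k-i-1}{i}\not\equiv0 \pmod p\quad\text{whenever } 1\leqslant i\leqslant\ell,\ 2i<k \text{ and } M_{k-2i,m-i}(\G)\neq0. \tag{NVH}
\end{equation}
The condition is very restrictive. If $\G$ is {\em $p'$-torsion free} (i.e., its elements of finite order have $p$-power order) and $k>2\ell$, it forces $\ell\leqslant\max\{2,\frac{p-1}{2}\}$, whatever the weight (Lemma \ref{l:Binom}).

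In this paper we determine the structure in all cases, and then study the Hecke action when \eqref{e:NVH} fails, a problem raised in \cite[Remark 5.8]{BVdV}. Except in Sections \ref{s:Gamma1} and \ref{s:LevelOne}, $K$ is any global function field and $\G\subset\GL_2(K)$ is any congruence subgroup.

The main tool is a {\em local model} (Section \ref{s:Model}). We expand a quasi-modular form on an annulus and keep a finite range of Laurent coefficients, in a way that commutes with all hyperderivatives. Teitelbaum's residue theorem then turns questions on cusp forms into questions on an explicit ideal of a polynomial ring in three variables.

\subsection{Algebraic structures}
Let $S_{k,m}(\G)\subseteq\tS_{k,m}(\G)$ be the spaces of cuspidal modular and quasi-modular forms. Let $\Eis^{[i]}_{j,m}(\G)$ be the space of Eisenstein series $\sum\alpha(c,d)(-c)^i(cz+d)^{-j-i}$ of Section \ref{s:Eis}. They play the role of $i$-th derivatives of the Eisenstein series of weight $j$.

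\begin{thm}[Theorem \ref{t:Free}]\label{t:Intro1}
There are subspaces $B_{k,m}\subseteq\tS_{k,m}(\G)$, with $\dim B_{k,m}=\dim S_{k,m}(\G)$, on which all the $\D_i$ are injective and such that, for all $k\geqslant1$ and all $m$,
\[ \tM_{k,m}(\G)=\bigoplus_{0\leqslant i<k/2}\Big(\D_iB_{k-2i,m-i}\oplus\Eis^{[i]}_{k-2i,m-i}(\G)\Big)\ \oplus\ \C\,\D_{k/2-1}E. \]
The last summand is present only if $k$ is even and $\det^{m-k/2}$ is trivial on $\G$.
\end{thm}

The admissible choices of $B_{k,m}$ are characterized by residues (Proposition \ref{p:Criterion}). The $\D_n$ and the divided derivatives with respect to $E$ generate an action of the hyperalgebra of $\SL_2$, and our second result gives the complete decomposition. Fix types $m(k)$ with $m(k+2)=m(k)+1$, omit them from the notation, and put $\tM=\bigoplus_k\tM_k(\G)$. Let $\nabla(k)$ and $\TT(k)$ be the dual Verma module and the indecomposable tilting module which start in weight $k$ (Sections \ref{s:Hyper} and \ref{s:Indec}). For $k\geqslant2$, let $d_0(k),d_1(k),\dots$ be the digits of $k-2$ in base $p$.

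\begin{thm}[Theorem \ref{t:Tilting}]\label{t:Intro2}
There is a decomposition into indecomposable modules
\[ \tM\simeq\bigoplus_{k\geqslant0}\nabla(k)^{\oplus\dim M_k/S_k}\ \oplus\ \bigoplus_{k\geqslant2}\TT(k)^{\oplus n_k}. \]
The $n_k$ are computed from the dimensions of the $S_k$ by \eqref{e:Mult}. If $\G$ is $p'$-torsion free, then
\[ n_k=\dim S_2\cdot\prod_{i\geqslant0}\big(d_i(k)+1\big). \]
\end{thm}

Module isomorphisms preserve the depth, so this describes all the spaces $\tM^{\,\leqslant\ell}_{k,m}(\G)$ and all the hyperderivatives between them. It also shows that Theorem \ref{t:Intro1} is as close to \eqref{e:KZ} as possible: one can choose $n_k$ of the generators in $B_k$ to be modular, and no more. In fact, the hyperderivatives of modular cusp forms span a subspace of density zero (Corollary \ref{c:Density}).

\subsection{Hecke operators}
Under \eqref{e:NVH}, the Hecke module $\tM^{\,\leqslant\ell}_{k,m}(\G)$, for $k>2\ell$, is a direct sum of twists of spaces of modular forms. The Eisenstein part always splits in this way. For the cuspidal part, let $V_k^\ell=\Hom(\C[z]_{\leqslant k-\ell-2},\C[w]_{\leqslant\ell})$.

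\begin{thm}[Theorem \ref{t:Cocycles}]
For $k>2\ell$, the residue map is a Hecke equivariant isomorphism from $\tS^{\,\leqslant\ell}_{k,m}(\G)$ to the space of $\G$-invariant harmonic cocycles with values in $V_k^\ell$.
\end{thm}

The resulting extensions of Hecke modules need not split. The first part of the next theorem answers the diagonalizability question of \cite[Remark 5.8]{BVdV} in the negative.

\begin{thm}[Theorems \ref{t:LevelOne} and \ref{t:Gamma1}]\label{t:Intro4}
Let $A=\F_q[T]$, with $q$ arbitrary.
\begin{enumerate}[{\bf 1.}]
\item For $\G=\GL_2(A)$ and every prime $\wp$, the operator $T_\wp$ is diagonalizable on $M_{2q+2,2}$ and $M_{2q,1}$, but not on $\tM^{\,\leqslant1}_{2q+2,2}$.
\item For $\G=\G_1(T)$ and $k>2\ell$, the depth filtration of $\tM^{\,\leqslant\ell}_k$ has a splitting stable under $U_T$ and $T_{T+1}$ if and only if \eqref{e:NVH} holds.
\end{enumerate}
\end{thm}

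The equivalence in {\bf 2} is false for some other groups (Remark \ref{r:NotGeneral}), and we do not give a splitting criterion for arbitrary $\G$.

\medskip
We end with the earlier work on which we rely. The $E$-expansion is proved in \cite{BP,CG,BVdV}, and Gezmi\c{s} and Venkata \cite{GV} treat the equivalent nearly holomorphic forms over any $K$, describing them by symmetric powers of the de Rham sheaf. In depth zero, B\"ockle, Gr\"af and Perkins \cite{BGP} combined Teitelbaum's theorem \cite{Te} with modular representation theory to filter $S_{k,m}(\G)$ and to explain the hyperderivatives that preserve modularity; we follow their point of view. The modules $\TT(k)$ are not new. They are limits of Donkin's tensor products \cite{Do}, and belong to the modular category $\mathcal O$ studied by Andersen \cite{An} and Zhu \cite{Zh}, who gives their Verma multiplicities. We prove the few properties that we need. The computation in Section \ref{s:Gamma1} extends those of Li and Meemark \cite{LM} and of Bandini and Valentino \cite{BV} to positive depth.

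\section{Associated polynomials and the hyperalgebra}

Fix a place $\infty$ of a global function field $K$ of characteristic $p$ with constant field $\F_q$. As usual, $A$ is the ring of functions with no poles away from $\infty$, $K_\infty$ is the completion, $\C$ is its completed algebraic closure, and $\Omega=\C-K_\infty$. We write $\pi$ for a uniformizer of $K_\infty$ and $|z|_i$ for the distance from $z$ to $K_\infty$. A {\em congruence subgroup} is a subgroup $\G\subseteq\GL(Y)$, for a rank two $A$-lattice $Y\subset K^2$ of row vectors, which contains the kernel of reduction modulo some nonzero ideal.

For a polynomial $P(z,X)$ in $X$ with rigid analytic coefficients and $\g=\sm abcd\in\GL_2(K_\infty)$, the {\em double-slash operator} is the right action
\[ (P\,\|_{k,m}\g)(z,X)=(\det\g)^m(cz+d)^{-k}\,P\Big(\g z,\frac{(cz+d)^2}{\det\g}\Big(X-\frac{c}{cz+d}\Big)\Big). \]
It preserves the degree $\ell$ of $P$, and acts on the leading coefficient by the usual slash operator $|_{k-2\ell,m-\ell}$.

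A quasi-modular form $f$ is the constant term of its {\em associated polynomial} $P_f=\sum f_iX^i$, and we identify the two. By \cite[Section 2]{BVdV}, $\tM^{\,\leqslant\ell}_{k,m}(\G)$ is then the space of $\G$-invariant polynomials $P$ of degree at most $\ell$, with coefficients analytic on $\Omega$, such that for every $\g\in\GL_2(K)$ the coefficients of $P\|_{k,m}\g$ are bounded as $|z|_i\to\infty$. We call $f$ {\em cuspidal} if all these coefficients tend to $0$. We use the standard facts that $M_{k,m}(\G)$ is finite dimensional, vanishes for $k<0$, and consists of constants for $k=0$ (see \cite{Ge1}).

From now on we fix $\G$ and types $m(k)$ with $m(k+2)=m(k)+1$; any given pair $(k,m)$ belongs to such a family. We usually drop $\G$ and the type, and write $\tM=\bigoplus_k\tM_k$ and $\tS=\bigoplus_k\tS_k$.

\subsection{The action of the hyperalgebra}\label{s:Hyper}
For $P$ of weight $k$ and type $m$, define $\partial_nP$ (of weight $k-2n$ and type $m-n$) and $\D_nP$ (of weight $k+2n$ and type $m+n$) by
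\begin{equation}\label{e:Ops}
\sum_{n\geqslant0}\eps^n\partial_nP=P(z,X+\eps),\qquad
\sum_{n\geqslant0}\eps^n\D_nP=(1-\eps X)^{-k}P\Big(z+\frac{\eps}{1-\eps X},\,X(1-\eps X)\Big).
\end{equation}
Both series are multiplicative in $P$, so both families satisfy the Leibniz rule. If $\phi(z+\eps)=\sum\phi^{(n)}(z)\eps^n$, then in weight $k$
\begin{equation}\label{e:Dn}
\D_n(\phi X^i)=\sum_{h=0}^n\binom{k+n-i-1}{h}\phi^{(n-h)}X^{i+h}.
\end{equation}
Thus $\D_n$ is the usual hyperderivative on constant terms, and \eqref{e:Dn} agrees with \cite[Proposition 3.1]{BP}.

\begin{lem}\label{l:Action}
The operators $\partial_n$ and $\D_n$ commute with the double-slash operators. Moreover, $\partial_n$ and $(-1)^n\D_n$ act as the divided powers of the two root vectors in the hyperalgebra of $\SL_2$, with weight $k$ corresponding to torus weight $-k$. In particular, in weight $k$,
\begin{equation}\label{e:Rel}
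\D_a\D_b=\tbinom{a+b}{a}\D_{a+b},\quad \partial_a\partial_b=\tbinom{a+b}{a}\partial_{a+b},\quad
\partial_a\D_b=\sum_{t=0}^{\min\{a,b\}}(-1)^t\tbinom{a-b-k}{t}\D_{b-t}\partial_{a-t}.
\end{equation}
\end{lem}

\begin{proof}
For $\xi=\sm abcd\in\GL_2(\C)$ with $a/c$ in the domain of $P$, put
$\widehat P(\xi)=(\det\xi)^mc^{-k}P(a/c,\,cd/\det\xi)$. This function determines $P$. Substitution gives $\widehat{P\|\g}(\xi)=\widehat P(\g\xi)$ and
\[ \widehat P\big(\xi\sm1\eps01\big)=\sum_n\eps^n\widehat{\partial_nP}(\xi),\quad
\widehat P\big(\xi\sm10{-\eps}1\big)=\sum_n\eps^n\widehat{\D_nP}(\xi),\quad
\widehat P\big(\xi\sm u00{u^{-1}}\big)=u^{-k}\widehat P(\xi). \]
So our operators are the infinitesimal right translations by $\SL_2$, which commute with left translations. The relations \eqref{e:Rel} are the standard ones of the hyperalgebra (see \cite[II.1.12]{Ja}).
\end{proof}

\begin{defin}
A {\em module} is a graded space $N=\bigoplus_{k\geqslant0}N_k$, with each $N_k$ finite dimensional, on which the hyperalgebra acts as in Lemma \ref{l:Action}. Homomorphisms are required to preserve weights. A vector is {\em primitive} if it is killed by all $\partial_n$ with $n\geqslant1$. We call $N$ {\em free} if it is free over the algebra $\D=\bigoplus_n\C\D_n$, and we put $N^+=\sum_{n\geqslant1}\D_nN$.
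\end{defin}

By the graded Nakayama lemma, direct summands of free modules are free, and in a free module every homogeneous lift of a basis of $N/N^+$ is a $\D$-basis.

For $j\geqslant0$, the {\em dual Verma module} $\nabla(j)$ is the span of the $X^n$, with $X^n$ placed in weight $j+2n$. Thus
\begin{equation}\label{e:Nabla}
\partial_aX^n=\tbinom naX^{n-a},\qquad \D_aX^n=\tbinom{j+n+a-1}{a}X^{n+a}.
\end{equation}
It is indecomposable, because its primitive vectors form a line.

If $|\phi|\leqslant\delta$ on $\{|z|_i\geqslant R\}$, Cauchy's inequality gives $|\phi^{(n)}|\leqslant\delta R^{-n}$ there. Hence, by \eqref{e:Dn} and Lemma \ref{l:Action}, $\tM$ and $\tS$ are stable under our operators. The depth of $f\neq0$ is the largest $n$ with $\partial_nf\neq0$, and the primitive vectors are the modular forms.

\subsection{Eisenstein series}\label{s:Eis}
Let $a\in A$ be nonconstant. Let $\Delta(z)$ be the leading coefficient of the image of $a$ in the Drinfeld module with lattice $Y\binom z1$. It is a nowhere vanishing modular form of type $0$ and weight $q^{2\deg a}-1\equiv-1\pmod p$ (see \cite[Chapter V]{Ge1}). Hence $E:=-\D_1\Delta/\Delta$ has weight $2$, type $1$ and
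\[ P_E=E+X. \]
It is holomorphic at the cusps, since $d/dz$ is a multiple of $t^2d/dt$ in the usual parameter $t$ at a cusp. For $A=\F_q[T]$ and $Y=A^2$ it is a constant multiple of Gekeler's series. Lifting a modular form $\phi$ to $\phi E^\ell$, we get exact sequences
\begin{equation}\label{e:Exact}
0\to\tM_k^{\,\leqslant\ell-1}\to\tM_k^{\,\leqslant\ell}\xrightarrow{\partial_\ell}M_{k-2\ell}\to0,\qquad
0\to\tS_k^{\,\leqslant\ell-1}\to\tS_k^{\,\leqslant\ell}\xrightarrow{\partial_\ell}S_{k-2\ell}\to0.
\end{equation}
So $\tM$ and $\tS$ are modules, $\tS_k=\bigoplus_iS_{k-2i}E^i$ (the {\em $E$-expansion}), and $\partial_n$ is the $n$-th divided derivative with respect to $E$.

For $j\geqslant1$ and $m=m(j)$, consider the functions $\alpha:K^2-\{0\}\to\C$ with $\alpha(uv)=u^j\alpha(v)$ for $u\in K^*$ and $\alpha(v\g)=(\det\g)^m\alpha(v)$ for $\g\in\G$. For $n\geqslant0$, let $\Eis_j^{[n]}$ be the space of the series
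\[ G_{\alpha,n}=\sum_{(c:d)\in\PP^1(K)}\frac{\alpha(c,d)}{(cz+d)^j}\Big(X-\frac{c}{cz+d}\Big)^n. \]
For $n=0$ these are the Eisenstein series of Goss \cite{Go}, and the depth zero part of the next result is well known.

\begin{prop}\label{p:Eis}
We have $\Eis_j^{[n]}\subseteq\tM^{\,\leqslant n}_{j+2n}$ and
\[ \tM=\tS\ \oplus\bigoplus_{j\geqslant1,\,n\geqslant0}\Eis_j^{[n]}\ \oplus\ M_0\cdot\langle1,E,\D_1E,\D_2E,\dots\rangle. \]
The last two terms form a submodule isomorphic to $\bigoplus_{j\geqslant0}\nabla(j)^{\oplus\dim M_j/S_j}$.
\end{prop}

\begin{proof}
The group $\G$ has finitely many orbits on $\PP^1(K)$. So the representatives $(c,d)$ can be chosen in a fixed lattice and with $\alpha(c,d)$ bounded. Since $|c/(cz+d)|\leqslant1/|z|_i$, the series converges uniformly on affinoids. Since $|cz+d|\geqslant|c||z|_i$ and the nonzero $|c|$ are bounded below, it tends to $\alpha(0,1)X^n$ as $|z|_i\to\infty$.

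If $\g$ has bottom row $(c,d)$, then
\[ X^n\|_{j+2n,m+n}\g=(\det\g)^m(cz+d)^{-j}\Big(X-\frac c{cz+d}\Big)^n. \]
This has two consequences. First, $G_{\alpha,n}\|\g=G_{\alpha^\g,n}$ for $\g\in\GL_2(K)$, where $\alpha^\g(v)=(\det\g)^m\alpha(v\g^{-1})$; hence $G_{\alpha,n}$ is a quasi-modular form. Second, by Lemma \ref{l:Action}, $X^n\mapsto G_{\alpha,n}$ is a homomorphism $\nabla(j)\to\tM$.

For $\phi\in M_j$, the rule $\alpha((0,1)\g^{-1})=(\det\g)^{-m}(\phi|\g)(\infty)$ defines a function $\alpha$ as above, and it is the only one for which $\phi-G_{\alpha,0}$ is cuspidal. Thus $M_j=S_j\oplus\Eis_j^{[0]}$, and $\partial_n$ maps $\Eis_j^{[n]}$ isomorphically onto $\Eis_j^{[0]}$.

By \eqref{e:Dn}, $\D_nE$ has leading term $X^{n+1}$. The direct sum now follows from \eqref{e:Exact} by induction on the depth. Finally $\partial_1E=1=\partial_1X$, so \eqref{e:Rel} shows that $1\mapsto1$, $X^{n+1}=\D_nX\mapsto\D_nE$ is an embedding of $\nabla(0)$.
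\end{proof}

\section{Residues and the local model}

\subsection{Residues}\label{s:Res}
The oriented edges of the Bruhat--Tits tree correspond to the {\em balls} of $\PP^1(K_\infty)$, that is, to the $\GL_2(K_\infty)$-translates of $\bb_0=\{|z|\leqslant|\pi|\}$. Let $\Res_{\bb_0}\phi\,dz$ be the coefficient of $z^{-1}$ in the Laurent expansion of $\phi$ on the annulus
\[ \mathcal A=\{z\in\C:|\pi|<|z|<1\}\subset\Omega, \]
and let $\Res_{\g\bb_0}\omega=\Res_{\bb_0}\g^*\omega$. For $\omega$ analytic on $\Omega$, the residue theorem says that $\bb\mapsto\Res_\bb\omega$ is finitely additive, with total mass zero. A function on balls with these two properties is a {\em harmonic cocycle}.

Let $k>2\ell$, $\nu=k-\ell-2$ and $V_k^\ell=\Hom(\C[z]_{\leqslant\nu},\C[w]_{\leqslant\ell})$, where the subscripts bound the degrees. We define right actions on $V_k^\ell$ by
\begin{equation}\label{e:ActV}
(v|\g)(\psi)(w)=(cw+d)^\ell\,v\big((a-cz)^\nu\psi(\g^{-1}z)\big)(\g w),\qquad v|_m\g=(\det\g)^{m-k+1}\,v|\g.
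\end{equation}
For $P=\sum_{i\leqslant\ell}f_iX^i$ of weight $k$, define $\rho_\bb(P)\in V_k^\ell$ by
\[ \rho_\bb(P)(\psi)=\Res_\bb\psi(z)F_P(z,w)\,dz,\qquad F_P(z,w)=(z-w)^\ell P\Big(z,\frac1{z-w}\Big)=\sum_if_i(z)(z-w)^{\ell-i}. \]
From $\g z-\g w=\frac{(z-w)\det\g}{(cz+d)(cw+d)}$ we get
\[ F_{P\|\g}(z,w)=(\det\g)^{m-\ell}(cz+d)^{\ell-k}(cw+d)^\ell F_P(\g z,\g w). \]
A change of variable in the residue then gives
\begin{equation}\label{e:Equiv}
\rho_\bb(P\|_{k,m}\g)=\rho_{\g\bb}(P)|_m\g .
\end{equation}
Hence, for $f\in\tS_k^{\,\leqslant\ell}$, the function $\rho(f):\bb\mapsto\rho_\bb(f)$ lies in the space $C_{\rm har}(V_k^\ell)^\G$ of $V_k^\ell$-valued harmonic cocycles $\mu$ with $\mu(\g\bb)|_m\g=\mu(\bb)$ for all $\g\in\G$.

We need the following theorem on depth zero. It is due to Teitelbaum \cite{Te}, building on \cite[II.2.9]{Se}; see \cite{Bo} and \cite[\S1.1]{BGP} for this generality. A vertex or an edge is {\em stable} if its stabilizer in $\G$ is trivial.

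\begin{thm}\label{t:Teit}
Let $k\geqslant2$.
\begin{enumerate}[{\bf 1.}]
\item The map $\rho:S_k\to C_{\rm har}(V_k^0)^\G$ is an isomorphism.
\item Let $\G$ be $p'$-torsion free. There are finitely many orbits of stable vertices and edges. Restriction identifies $C_{\rm har}(V_k^0)^\G$ with the space of $\G$-invariant alternating functions on the stable edges whose sum around every stable vertex is zero.
\end{enumerate}
\end{thm}

\begin{lem}\label{l:DepthZero}
We have $S_1=0$. If $\G$ is $p'$-torsion free, there are $\g_1,\dots,\g_\chi\in\GL_2(K_\infty)$ such that, for every $k\geqslant1$, the coefficients of $z^{-1},\dots,z^{1-k}$ in the expansions of $\phi|\g_1,\dots,\phi|\g_\chi$ on $\mathcal A$ give an isomorphism $S_k\to\C^{(k-1)\chi}$. In particular, $\chi=\dim S_2$.
\end{lem}

\begin{proof}
If $\phi\in S_1$, all the exponents in the expansion of $(\phi|\g)^p$ are divisible by $p$. So $\rho(\phi^p)=0$, and $\phi=0$.

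For each stable vertex $o$ choose, $\G$-equivariantly, an edge $e(o)$ from $o$ to a neighbour which is closer to the (nonempty) set of unstable vertices. These edges are stable and distinct, even without orientation. The distances involved are bounded, since there are finitely many orbits of stable vertices. The relation at $o$ expresses the value on $e(o)$ through the values on edges that were not chosen and on edges $e(o')$ with $o'$ farther away. By descending induction on the distance, the values on representatives $\g_1\bb_0,\dots,\g_\chi\bb_0$ of the unoriented stable edges that were not chosen can be prescribed freely, and determine the cocycle. Now apply \eqref{e:Equiv}.
\end{proof}

\subsection{The local model}\label{s:Model}
Let $\LL_k$ be the space of polynomials of degree $<k/2$ with coefficients analytic on $\mathcal A$, placed in weight $k$. Then $\LL=\bigoplus_{k\geqslant1}\LL_k$ is stable under all $\partial_n$ and $\D_n$. So is the subspace $\LL^0$ of polynomials whose coefficients involve no negative powers of $z$. The matrix $\sigma=\sm0\pi10$ preserves $\mathcal A$, and $\LL^\infty:=\LL^0\|\sigma$ is stable by Lemma \ref{l:Action}.

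Consider the elements
\[ x=z^{-1},\quad y=1\quad\text{(both of weight $1$)},\qquad X,\quad X'=X-xy\quad\text{(both of weight $2$)}. \]
The {\em local model} is $\R=xy\,\C[x,y,X]\subset\LL$. Thus $\R_k$ has the basis $z^{-s}X^i$, with $i\geqslant0$ and $1\leqslant s\leqslant k-2i-1$.

\begin{prop}\label{p:ModelFree}
The local model $\R$ is a free module, and $\dim\R_k/\R_k^+=k-1$ for $k\geqslant1$.
\end{prop}

\begin{proof}
Stability under $\partial_n$ is clear. From \eqref{e:Ops} we obtain
\[ \D_nx=xX'^{\,n},\qquad\D_ny=yX^n,\qquad\D_nX=X^{n+1}, \]
so $\R$ is stable under $\D_n$ by the Leibniz rule. Sort the monomials by the difference of the exponents of $x$ and $y$. As $xy=X-X'$, we get
\[ \R=\bigoplus_{b\geqslant1}xy^b\,\C[X,X']\ \oplus\ \bigoplus_{a\geqslant2}x^ay\,\C[X,X']. \]
Put $N=y^b\C[X]$, which is stable under $\D$. Then $xy^b\C[X,X']=\bigoplus_n(\D_nx)N$, and for $u\in N$
\[ \D_n(xu)\in(\D_nx)u+\sum_{h<n}(\D_hx)N. \]
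Hence the $xy^bX^i$, for $i\geqslant0$, are a $\D$-basis of this summand. The displayed formulas also give $\D_nX'=X'^{\,n+1}$, so the same argument shows that the $x^ayX'^{\,i}$ are a $\D$-basis of $x^ay\C[X,X']$. Finally, freeness gives $\dim\R_k/\R_k^+=\dim\R_k-\dim\R_{k-2}=k-1$.
\end{proof}

\begin{lem}\label{l:Proj}
We have $\LL=\LL^0\oplus\R\oplus\LL^\infty$. The projection $\pr:\LL\to\R$ commutes with all $\partial_n$ and $\D_n$. If $P\in\LL_k$ has degree at most $i$, so does $\pr(P)$, and its coefficient of $X^i$ is obtained from that of $P$ by keeping the terms in $z^{-1},\dots,z^{1-(k-2i)}$.
\end{lem}

\begin{proof}
Fix $i<k/2$ and put $j=k-2i\geqslant1$. Consider the coefficients of $X^i$ of the elements of degree at most $i$. For $\LL^0_k$ they are the Laurent series on $\mathcal A$ with exponents $\geqslant0$. For $\R_k$ they are those with exponents in $[1-j,-1]$. For $\LL_k^\infty$ they are the $z^{-j}\phi(\pi/z)$ with $\phi$ of the first kind, i.e., those with exponents $\leqslant-j$. These three ranges partition $\Z$, so induction on $i$ gives the direct sum and the last statement. The projection is equivariant because the three summands are stable.
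\end{proof}

\begin{thm}\label{t:Model}
If $\G$ is $p'$-torsion free, then
\[ \tS\longrightarrow\R^{\oplus\chi},\qquad f\longmapsto\big(\pr(f\|\g_1),\dots,\pr(f\|\g_\chi)\big) \]
is an isomorphism of modules. For any $\G$, the module $\tS$ is a direct summand of a finite sum of copies of $\R$.
\end{thm}

\begin{proof}
Since $S_j=0$ for $j\leqslant0$, the elements of $\tS_k$ have depth $<k/2$, and the map is defined. By Lemmas \ref{l:Action} and \ref{l:Proj} it is a homomorphism which respects the filtrations by the degree in $X$. On the $i$-th graded piece of $\tS_k$, which is $S_{k-2i}$ by \eqref{e:Exact}, it induces the isomorphism of Lemma \ref{l:DepthZero}. Hence it is bijective.

In general, $\G$ has a normal $p'$-torsion free congruence subgroup, namely a principal one of proper level. Let $\G'$ be the inverse image of a Sylow $p$-subgroup of the quotient. Then $\G'$ is $p'$-torsion free and of index prime to $p$. Averaging the double-slash operators over $\G'\backslash\G$ gives a module projection $\tS(\G')\to\tS(\G)$.
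\end{proof}

\section{The structure theorems}

\subsection{Quasi-modular forms as sums of hyperderivatives}

\begin{thm}\label{t:Free}
The module $\tS$ is free. For each $k$, let $B_k$ be any complement of $\tS_k^+$ in $\tS_k$. Then $\dim B_k=\dim S_k$, every $\D_i$ is injective on $B_k$, and for $k\geqslant1$
\[ \tM_k=\bigoplus_{0\leqslant i<k/2}\Big(\D_iB_{k-2i}\oplus\Eis_{k-2i}^{[i]}\Big)\ \oplus\ M_0\cdot\D_{k/2-1}E, \]
where the last term is omitted for odd $k$.
\end{thm}

\begin{proof}
Freeness follows from Theorem \ref{t:Model} and Proposition \ref{p:ModelFree}. Thus $\bigoplus_iB_{k-2i}\to\tS_k$, $(b_i)\mapsto\sum\D_ib_i$, is bijective. By \eqref{e:Exact}, $\dim B_k=\dim\tS_k-\dim\tS_{k-2}=\dim S_k$. The other summands come from Proposition \ref{p:Eis}.
\end{proof}

The subspace $\tS^+$, and with it the possible spaces $B_k$, can be recognized from residues.

\begin{prop}\label{p:Criterion}
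A form $f\in\tS_k$ lies in $\tS^+$ if and only if $\Res_{\bb_0}(P_f\|\g)(z,0)\,dz=0$ for all $\g\in\GL_2(K_\infty)$.
\end{prop}

\begin{proof}
Put $\lambda(P)=\Res_{\bb_0}P(z,0)\,dz$. A hyperderivative of positive order of a Laurent series has no term in $z^{-1}$, so the condition is necessary.

For the converse we may assume that $k\geqslant2$ and, by averaging, that $\G$ is $p'$-torsion free. The form $\lambda$ vanishes on $\LL^0_k$. It also vanishes on $\LL^\infty_k$, since the constant term of $(\phi X^i)\|\sigma$ is a multiple of $z^{i-k}\phi(\pi/z)$ and $k-i\geqslant2$. For $c\in K_\infty$ with $|c|\leqslant1$, both $\delta_c=\sm10c1$ and $\sigma\delta_c\sigma^{-1}=\sm1{c\pi}01$ preserve $\mathcal A$ and $\LL^0$. So $\delta_c$ preserves $\LL^\infty$ too, and the forms $\lambda_c(P)=\lambda(P\|\delta_c)$ vanish on $\LL_k^0\oplus\R_k^+\oplus\LL_k^\infty$, a subspace of codimension $k-1$. Moreover,
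\[ \lambda_c(z^{-s}X^i)=\Res_{\bb_0}(-c)^iz^{-s}(1+cz)^{s+i-k}dz=\pm\tbinom{k-i-2}{s-1}c^{\,s+i-1}. \]
Taking $s=1$ or $s=k-i-1$, with $0\leqslant i<k/2$, we obtain $1,c,\dots,c^{k-2}$ up to sign. So the $\lambda_c$ span a space of dimension at least $k-1$, and that subspace is their common kernel. The hypothesis therefore gives $\pr(f\|\g_t)\in\R^+$ for $t=1,\dots,\chi$, and Theorem \ref{t:Model} concludes the proof.
\end{proof}

\subsection{The indecomposable summands}\label{s:Indec}
For $0\leqslant d\leqslant p-1$, let $Q(d)$ be the indecomposable tilting module of $\SL_2$ of highest weight $2p-2-d$. We recall the following facts (see \cite[\S2]{Do} and \cite[II.11 and II.E]{Ja}).
\begin{enumerate}[(i)]
\item $Q(p-1)$ is simple of dimension $p$. For $d<p-1$, $Q(d)$ is an extension of the Weyl module of highest weight $d$ by the Weyl module of highest weight $2p-2-d$, and the latter contains a simple submodule of highest weight $d$.
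\item A product $Q(d_0)\otimes Q(d_1)^{[1]}\otimes\dots\otimes Q(d_{r-1})^{[r-1]}$ of successive Frobenius twists is indecomposable, projective and injective over the $r$-th Frobenius kernel $G_r$ of $\SL_2$. In particular, it is free and injective over each of the local algebras $\langle\D_n:n<p^r\rangle$ and $\langle\partial_n:n<p^r\rangle$.
\end{enumerate}

Let $j\geqslant2$, write $j-2=\sum d_ip^i$ with $d_i=d_i(j)$, and let $Q_r$ be the product in (ii). Tensoring with a highest weight vector gives a $G_r$-equivariant inclusion $Q_r\subset Q_{r+1}$. We put
\[ \TT(j)=\bigcup_rQ_r. \]
The operators $\partial_n$ and $\D_n$ act through the $Q_r$ with $p^r>n$, and we grade $\TT(j)$ by placing the product of the highest weight vectors in weight $j$. The highest weight of $Q_r$ is $\equiv-j\pmod{p^r}$, so $\TT(j)$ is a module. It agrees with $Q_r$ in the weights $<j+2p^r$. By (i),
\begin{equation}\label{e:CharT}
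\sum_k\dim\TT(j)_k\,Z^k=\frac{Z^j}{1-Z^2}\prod_{i\,:\,d_i\neq p-1}\big(1+Z^{2(p-1-d_i)p^i}\big).
\end{equation}

Call a module $N$ {\em integrable} if, whenever vectors $u_a\in N_{k-2a}$ ($a\geqslant1$) satisfy $\partial_bu_a=\binom{a+b}{a}u_{a+b}$ for all $a$ and $b$, there is $u\in N_k$ with $\partial_au=u_a$ for all $a\geqslant1$. This property passes to direct summands. The next two lemmas adapt the usual arguments for tilting modules.

\begin{lem}\label{l:Extend}
Let $F$ be free and $N$ integrable. Let $b\in F_k-F^+$, and let $u\in N_k$ be primitive. There is a homomorphism $\varphi:F\to N$ which vanishes in the weights $<k$ and sends $b$ to $u$.
\end{lem}

\begin{proof}
Choose a homogeneous $\D$-basis containing $b$. We define a $\D$-linear map $\varphi$ on it by increasing weight. Suppose that $\varphi$ is defined and commutes with the $\partial_a$ on the $\D$-span of the vectors of weight $<n$; this span is a submodule by \eqref{e:Rel}. For a basis vector $b'$ of weight $n$, integrability provides $\varphi(b')\in N_n$ with $\partial_a\varphi(b')=\varphi(\partial_ab')$ for all $a\geqslant1$. By \eqref{e:Rel}, $\varphi$ then commutes with the $\partial_a$ on $\D b'$. For $n\leqslant k$ we may take $\varphi(b)=u$ and $\varphi(b')=0$ for all $b'\neq b$.
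\end{proof}

\begin{lem}\label{l:Tilt}
Let $j\geqslant2$.
\begin{enumerate}[{\bf 1.}]
\item $\TT(j)$ is free and integrable.
\item An endomorphism of $\TT(j)$ which is the identity in weight $j$ is bijective. In particular, $\TT(j)$ is indecomposable.
\item The primitive vectors of $\TT(j)$ of weight $>j$ lie in $\TT(j)^+$.
\item A free and integrable module $N$ with $N_0=N_1=0$ is a direct sum of modules $\TT(j)$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf 1.} Both properties can be checked in bounded ranges of weights, where they follow from (ii) with $r$ large. For integrability, the $u_a$ define a map from the augmentation ideal of $\langle\partial_n:n<p^r\rangle$ to $Q_r$, which extends to the algebra by injectivity.

{\bf 2.} Let $\varphi$ be such an endomorphism. Taking the highest weight coordinate in all factors of index $\geqslant r$ gives a $G_r$-equivariant retraction $\TT(j)\to Q_r$. Composing it with $\varphi$ gives a $G_r$-endomorphism of $Q_r$ which is not nilpotent, hence is bijective by (ii). It agrees with $\varphi$ in the weights $<j+2p^r$, and $r$ is arbitrary. If $\varphi$ is instead an idempotent, this applies to $\varphi$ or to $1-\varphi$, since $\TT(j)_j$ is a line.

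{\bf 3.} Suppose $u\notin\TT(j)^+$ is primitive of weight $>j$. Lemma \ref{l:Extend} gives an endomorphism $\varphi$ which vanishes in weight $j$ and fixes $u$. Then $1-\varphi$ contradicts {\bf 2}.

{\bf 4.} Let $u\neq0$ be a vector of $N$ of the smallest weight $j$. Lemma \ref{l:Extend} gives maps $\TT(j)\to N\to\TT(j)$ which send a generator of $\TT(j)_j$ to $u$ and back. By {\bf 2}, $N\simeq\TT(j)\oplus N'$, and $N'$ is again free and integrable. Repeating this exhausts each weight space in finitely many steps.
\end{proof}

\begin{thm}\label{t:Tilting}
Let $n_k=\dim S_k/(S_k\cap\tS^+)$. Then
\[ \tS\simeq\bigoplus_{k\geqslant2}\TT(k)^{\oplus n_k},\qquad\tM\simeq\tS\oplus\bigoplus_{k\geqslant0}\nabla(k)^{\oplus\dim M_k/S_k}. \]
The $n_k$ are determined recursively by
\begin{equation}\label{e:Mult}
\sum_{k\geqslant2}n_kZ^k\prod_{i\,:\,d_i(k)\neq p-1}\big(1+Z^{2(p-1-d_i(k))p^i}\big)=\sum_{k\geqslant2}\dim S_k\,Z^k.
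\end{equation}
If $\G$ is $p'$-torsion free, then $n_k=\chi\prod_i(d_i(k)+1)$, with $\chi=\dim S_2$.
\end{thm}

\begin{proof}
We first check that $\tS$ is integrable. Given the $u_a$, write $u_a=\sum_i\phi_{a,i}E^i$ with modular cusp forms $\phi_{a,i}$. The relations give $\phi_{a,i}=\binom{a+i}{a}\phi_{a+i,0}$, so $u=\sum_{a\geqslant1}\phi_{a,0}E^a$ works.

By Theorem \ref{t:Free} and Lemma \ref{l:Tilt}.{\bf 4}, $\tS$ is a sum of modules $\TT(k)$. By Lemma \ref{l:Tilt}.{\bf 3}, the multiplicity of $\TT(k)$ is $n_k$. The decomposition of $\tM$ is Proposition \ref{p:Eis}, and \eqref{e:Mult} follows from \eqref{e:Exact} and \eqref{e:CharT}.

If $\G$ is $p'$-torsion free, the right side of \eqref{e:Mult} is $\chi Z^2/(1-Z)^2$ by Lemma \ref{l:DepthZero}. With the proposed values of $n_k$, the left side factors over the digits as $\chi Z^2\prod_{i\geqslant0}\Phi(Z^{p^i})$, where
\[ \Phi(Z)=pZ^{p-1}+\sum_{d=0}^{p-2}(d+1)\big(Z^d+Z^{2p-2-d}\big)=\Big(\frac{1-Z^p}{1-Z}\Big)^2. \]
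The product telescopes to $(1-Z)^{-2}$.
\end{proof}

\begin{rem}
By its definition, $n_k$ is the largest possible dimension of $B_k\cap S_k$. For $p'$-torsion free $\G$, one can thus take $B_k=S_k$ exactly when $\prod_i(d_i(k)+1)=k-1$, that is, when $k-1=ap^r$ with $1\leqslant a<p$.
\end{rem}

We can now bound the part of $\tS$ reached by the sums of \cite[Theorem 1.2]{BVdV}.

\begin{cor}\label{c:Density}
Let $\G$ be $p'$-torsion free. Then
\[ \sum_{k\leqslant p^r+1}\dim\Big(\sum_i\D_iS_{k-2i}\Big)\leqslant\chi\Big(p^3-\frac{p(p-1)(2p-1)}6\Big)^r,
\quad\text{whereas}\quad\sum_{k\leqslant p^r+1}\dim\tS_k\sim\frac{\chi\,p^{3r}}{12}. \]
\end{cor}

\begin{proof}
In these weights only the $\TT(j)$ with $j-2<p^r$ occur, and they agree with their $Q_r$. By (ii), the primitive vectors of $Q_r$ form a space of dimension at most $p^{-r}\dim Q_r$. By (i), this dimension is attained by products of primitive vectors of the Weyl submodules of the factors. So they generate a subspace of dimension at most $\prod_{i<r}(2p-1-d_i)$. Summing over $j$ with the multiplicities $n_j$ gives $\chi\big(\sum_{d=0}^{p-1}(d+1)(2p-1-d)\big)^r$, which is the stated bound. Finally, $\dim\tS_k=\chi\dim\R_k=\chi\lfloor k^2/4\rfloor$.
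\end{proof}

\section{Hecke operators and the depth filtration}

For $\eta\in\GL_2(K)$, the Hecke operator of \cite[Definition 5.1]{BVdV} is
\[ T_\eta f=(\det\eta)^{k-m}\sum_{\g\in\G\backslash\G\eta\G}f\|_{k,m}\g. \]
It preserves depth filtrations and cuspidality. By Lemma \ref{l:Action} (compare \cite[Propositions 5.3 and 5.7]{BVdV}),
\begin{equation}\label{e:HeckeComm}
T_\eta\D_n=(\det\eta)^n\D_nT_\eta,\qquad\partial_nT_\eta=(\det\eta)^nT_\eta\partial_n.
\end{equation}
Since $G_{\alpha,n}\|\g=G_{\alpha^\g,n}$, each $\Eis_j^{[n]}$ is stable under $T_\eta$, and it is the twist of $\Eis_j^{[0]}$ by $(\det\eta)^n$. For $k>2\ell$, Proposition \ref{p:Eis} thus gives a Hecke-stable decomposition
\begin{equation}\label{e:CuspEis}
\tM_k^{\,\leqslant\ell}=\tS_k^{\,\leqslant\ell}\oplus\bigoplus_{i=0}^\ell\Eis_{k-2i}^{[i]}.
\end{equation}

\subsection{Harmonic cocycles and Hecke operators}

\begin{thm}\label{t:Cocycles}
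For $k>2\ell$, the map $\rho:\tS_k^{\,\leqslant\ell}\to C_{\rm har}(V_k^\ell)^\G$ is an isomorphism, and
\[ \rho_\bb(T_\eta f)=(\det\eta)^{k-m}\sum_{\g\in\G\backslash\G\eta\G}\rho_{\g\bb}(f)|_m\g. \]
\end{thm}

\begin{proof}
The formula follows from \eqref{e:Equiv}. The case $\ell=0$ is Theorem \ref{t:Teit}, together with $S_1=0=V_1^0$. For $\ell\geqslant1$, consider
\begin{equation}\label{e:ExactV}
0\longrightarrow V_k^{\ell-1}\xrightarrow{\ \iota\ }V_k^\ell\xrightarrow{\ \tau\ }V_{k-2\ell}^0\longrightarrow0,
\end{equation}
where $\iota(v)(\psi)=v(z\psi)-w\,v(\psi)$ and $\tau(v)(\psi)=\sum_{r=0}^\ell[w^r]\,v(z^r\psi)$; the brackets denote a coefficient.

The sum defining $\tau\iota$ telescopes to $0$, and $\tau$ is onto, as one sees from the $v$ with constant values. If $\iota(v)=0$, then $v(z^s)=w^sv(1)$ for $s\leqslant k-\ell-1$. As $k-\ell-1>\ell-1$, this forces $v=0$. The dimensions are $\ell(k-\ell)$, $(\ell+1)(k-\ell-1)$ and $k-2\ell-1$, so the sequence is exact.

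Raising $\ell$ by one multiplies $F_P$ by $z-w$, and $F_P(z,z)=f_\ell$. So the maps $\rho_\bb$ carry the inclusion of the polynomials of degree $<\ell$ to $\iota$, and $\partial_\ell$ to $\tau$. Every element of $V_k^\ell$ is of the form $\rho_{\bb_0}(P)$, because $F_P$ can be any monomial $z^{-s-1}w^r$ with $r\leqslant\ell$. By \eqref{e:Equiv}, $\iota$ and $\tau$ are therefore equivariant. Thus $\rho$ maps the second sequence of \eqref{e:Exact} to the left exact sequence obtained by applying $C_{\rm har}(\,\cdot\,)^\G$ to \eqref{e:ExactV}. The outer maps are bijective by induction, hence so is the middle one.
\end{proof}

\subsection{The case $\G_1(T)$}\label{s:Gamma1}
We first locate the smallest index at which \eqref{e:NVH} can fail.

\begin{lem}\label{l:Binom}
For every $k\in\Z$ there is a smallest $i\geqslant1$ with $p\mid\binom{k-i-1}{i}$, and $i\leqslant\max\{3,\frac{p+1}2\}$. Put $j=k-2i$. Then either
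\[ p\mid j\ \text{ and }\ p\nmid i,\qquad\text{or}\qquad p\nmid j,\ \ p\mid\tbinom{j+1}2\ \text{ and }\ p\nmid\tbinom i2. \]
\end{lem}

\begin{proof}
Let $p$ be odd and $k\equiv\kappa\pmod p$, with $2\leqslant\kappa\leqslant p+1$. For $i<p$, the binomial coefficient is divisible by $p$ exactly when $k$ is congruent to one of $i+1,\dots,2i$. So $i=\lceil\kappa/2\rceil<p$. If $\kappa$ is even then $j\equiv0$, and otherwise $j\equiv-1$ and $i\geqslant2$.

Let $p=2$. Then $i=1$ for even $k$, $i=2$ for $k\equiv3\pmod4$, and $i=3$ for $k\equiv1\pmod 4$. In the last two cases $j\equiv3\pmod4$.
\end{proof}

Now let $A=\F_q[T]$, $\pi=1/T$ and $\wp=T+1$. Let $\G=\G_1(T)\subset\SL_2(A)$ be the group of matrices congruent to $\sm1*01$ modulo $T$. The type is irrelevant. We use the commuting operators
\[ U_Tf(z)=\sum_{b\in\F_q}f\Big(\frac{z+b}T\Big),\qquad T_\wp f(z)=\wp^kf(\wp z)+\sum_{b\in\F_q}f\Big(\frac{z+b}\wp\Big). \]
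There are no stable vertices, and up to orientation the stable edges form the orbit of $\bb_0$ (see \cite{LM}). By Theorem \ref{t:Teit}, \eqref{e:Exact} and \eqref{e:ExactV}, the map $f\mapsto v=\rho_{\bb_0}(f)$ is an isomorphism $\tS_k^{\,\leqslant\ell}\to V_k^\ell$. Let $\mathsf U$ and $\mathsf H$ be the operators on $V_k^\ell$ which correspond to $T^{-1}U_T$ and $\wp^{-1}T_\wp$.

\begin{lem}\label{l:Formula}
For $\theta\in\{T,\wp\}$ put
\[ \Sigma_\theta v=\sum_{c\in\F_q}v\Big|\begin{pmatrix}1&0\\-cT&\theta\end{pmatrix}-\sum_{b\in\F_q^*}v\Big|\begin{pmatrix}1&b\\-T/b&\theta-T\end{pmatrix}. \]
Then $\mathsf Uv=\Sigma_Tv$ and $\mathsf Hv=\Sigma_\wp v+\sum_{b\in\F_q}v|\sm\wp b01$.
\end{lem}

\begin{proof}
Let $\eta_b=\sm1b0\theta$. By \eqref{e:Equiv}, $\theta^{-1}\sum_bf(\eta_bz)$ contributes $\sum_b\rho_{\eta_b\bb_0}(f)|\eta_b$. The balls $\eta_b\bb_0=(b+\bb_0)/T$ partition $\bb_0$. For $b\neq0$, the matrix $\delta_b=\sm10{-T/b}1\in\G$ maps $\eta_b\bb_0$ onto the complement of $\bb_0$. Hence $\rho_{\eta_b\bb_0}(f)=-v|\delta_b$, and $\rho_{\eta_0\bb_0}(f)=v+\sum_{b\neq0}v|\delta_b$. This gives $\Sigma_\theta v$. The remaining term comes from $\wp\bb_0=\coprod_b(\bb_0-b)$ and $\rho_{\bb_0-b}(f)=v|\sm1b01$.
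\end{proof}

Write $v(z^s)=\sum_{r=0}^\ell v_{sr}w^{\ell-r}$ for $0\leqslant s\leqslant\nu$. Then \eqref{e:ActV} reads
\begin{equation}\label{e:Coord}
(v|\g)(z^s)=\sum_{s',r'}[z^{s'}]\big((a-cz)^{\nu-s}(dz-b)^s\big)\,(aw+b)^{\ell-r'}(cw+d)^{r'}\,v_{s'r'}.
\end{equation}
We note three consequences. First, $(v|\g)_{00}$ depends only on the first column of $\g$, so
\begin{equation}\label{e:00}
(\mathsf Uv)_{00}=(\mathsf Hv)_{00}=v_{00}.
\end{equation}
Second, the sums in Lemma \ref{l:Formula} are invariant under conjugation by $\sm100\zeta$ for $\zeta\in\F_q^*$. So $\mathsf U$ and $\mathsf H$ respect the grading of $V_k^\ell$ by the class of $s+r$ modulo $q-1$. Third, summing the powers of $b$ and $c$ gives
\begin{equation}\label{e:U}
(\mathsf Uv)_{sr}=\sum_{s'+r'\equiv s+r}\left[(-1)^{s+r'}\tbinom{\nu-s}{s'}\tbinom{\ell-r'}{r}-\epsilon\,(-1)^{r'-r}\tbinom{\nu-s}{s'-s}\tbinom{r'}{r}\right]T^{s'+r'}v_{s'r'},
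\end{equation}
where the congruence is modulo $q-1$, and $\epsilon$ is $1$ if $s'+r'>s+r$ and $0$ otherwise.

\begin{lem}\label{l:Line}
Let $k=j+2\ell$ with $j\geqslant2$. Assume that $\ell=1$, or that $\ell=2$ and $p\nmid j$. Let $v\in V_k^\ell$ be supported on $s+r\equiv\ell\pmod{q-1}$, with $\mathsf Uv=T^\ell v$ and $\mathsf Hv=\wp^\ell v$. If $v_{\ell0}=0$, then $v=0$.
\end{lem}

\begin{proof}
Suppose $v\neq0$, and put $u_{sr}=T^{s+r-\ell}v_{sr}$. The equations are defined over $K$, so we may assume that the $u_{sr}$ lie in $A$ and are not all divisible by $T$. We have $u_{\ell0}=0$, and $u_{00}=0$ by \eqref{e:00}.

The equation $\mathsf Uv=T^\ell v$ says that $v_{sr}=\sum[\,\cdots]\,u_{s'r'}$, with the brackets of \eqref{e:U}; call this {\em row $(s,r)$}. It shows that $v_{sr}\in A$. Working modulo $T$, we thus have $u_{sr}\equiv0$ for $s+r>\ell$, and $v_{sr}\equiv0$ for $s+r<\ell$. Row $(0,\ell)$ becomes
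\begin{equation}\label{e:Row}
u_{0\ell}\equiv\sum_{0<s'<\ell}\tbinom\nu{s'}u_{s'0}.
\end{equation}
We show that all $u_{sr}\equiv0$, a contradiction.

If $\ell=1$, only $u_{01}$ is left, and \eqref{e:Row} applies.

Let $\ell=2$ and $q>2$, so that $\nu=j$. The support condition gives $u_{10}=u_{01}=0$, and then $v_{02}=u_{02}\equiv0$ by \eqref{e:Row}. By \eqref{e:Coord},
\[ (v|\g)_{02}=\sum_{s',r'}\tbinom\nu{s'}a^{\nu-s'}(-c)^{s'}b^{2-r'}d^{r'}v_{s'r'}. \]
Consider the three sums which make up $(\mathsf Hv)_{02}$. The first is divisible by $T^{q-1}$. The last vanishes, because $v_{00}=0$. The second, with its sign, is $v_{02}+jTv_{11}$ modulo $T^2$. Comparing with $\wp^2v_{02}$ gives $jv_{11}\equiv2v_{02}\equiv0\pmod T$. Hence $u_{11}\equiv0$.

Let $\ell=2$ and $q=2$, so that $\nu$ is odd. Rows $(0,1)$, $(1,1)$, $(1,0)$ and $(0,2)$ become
\[ 0\equiv u_{01},\qquad u_{11}\equiv u_{01},\qquad0\equiv u_{01}+u_{11}+u_{02},\qquad u_{02}\equiv u_{10}. \]
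Again all the $u_{sr}$ vanish modulo $T$.
\end{proof}

\begin{thm}\label{t:Gamma1}
Let $\G=\G_1(T)$ and $k>2\ell$. The following are equivalent.
\begin{enumerate}[{\bf 1.}]
\item $\binom{k-i-1}{i}\not\equiv0\pmod p$ for $1\leqslant i\leqslant\ell$, i.e., \eqref{e:NVH} holds.
\item For $1\leqslant i\leqslant\ell$, the space $\tM_k^{\,\leqslant i-1}$ has a complement in $\tM_k^{\,\leqslant i}$ stable under $U_T$ and $T_{T+1}$.
\end{enumerate}
In particular, if \eqref{e:NVH} fails, then $U_T$ and $T_{T+1}$ are not both diagonalizable on $\tM_k^{\,\leqslant\ell}$.
\end{thm}

\begin{proof}
${\bf 1}\Longrightarrow{\bf 2}$. As in \cite{BVdV}, take $\D_iM_{k-2i}$, and use \eqref{e:Dn} and \eqref{e:HeckeComm}.

${\bf 2}\Longrightarrow{\bf 1}$. Suppose that {\bf 1} fails, and let $i\leqslant\ell$ and $j$ be as in Lemma \ref{l:Binom}. Then $j\geqslant2$, since $p\mid\binom{j+i-1}{i}$. Put $e=1$ or $e=2$ according to the two cases of that lemma, so that
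\[ p\nmid\tbinom ie\qquad\text{and}\qquad p\mid\tbinom{j+e-1}{e}. \]

On $V_j^0$, the operator $\mathsf U$ has the eigenvalue $1$ by \eqref{e:00}. This eigenvalue is simple, because \eqref{e:U} has rank one modulo $T$. Hence its eigenvector is not killed by the left eigenvector $v\mapsto v_{00}$. It is an eigenvector of the commuting operator $\mathsf H$, with eigenvalue $1$ by \eqref{e:00}. We obtain $\phi\in S_j$ with
\[ U_T\phi=T\phi,\qquad T_\wp\phi=\wp\phi,\qquad\Res_{\bb_0}\phi\,dz=1. \]

By {\bf 2}, \eqref{e:HeckeComm} and \eqref{e:CuspEis}, there is $f'\in\tS_k^{\,\leqslant i}$ with leading coefficient $f'_i=\phi$ and eigenvalues $T^{i+1}$ and $\wp^{i+1}$. Then $f=\binom ie^{-1}\partial_{i-e}f'$ and $\D_e\phi$ lie in $\tS_{j+2e}^{\,\leqslant e}$, and both have the eigenvalues $T^{e+1}$ and $\wp^{e+1}$. Their coefficients of $X^e$ are $\phi$ and $\binom{j+e-1}e\phi=0$.

Let $v$ and $v'$ be the components of $\rho_{\bb_0}(f)$ and $\rho_{\bb_0}(\D_e\phi)$ supported on $s+r\equiv e\pmod{q-1}$. The linear form $\tau(v)(1)=\sum_{s+r=e}v_{sr}$ computes the residue of the coefficient of $X^e$. So it takes the value $1$ on $v$ and $0$ on $v'$. On the other hand,
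\[ v'_{e0}=(-1)^e\Res_{\bb_0}z^e\phi^{(e)}dz=\Res_{\bb_0}\phi\,dz=1. \]
Lemma \ref{l:Line} now gives $v=v_{e0}\,v'$, a contradiction.

For the last statement, note that commuting diagonalizable operators satisfy {\bf 2}.
\end{proof}

\subsection{The case $\GL_2(A)$}\label{s:LevelOne}
Let $A=\F_q[T]$ and $\G=\GL_2(A)$. Now $\wp$ is any monic irreducible polynomial, and
\[ T_\wp f(z)=\wp^kf(\wp z)+\sum_{\deg b<\deg\wp}f\Big(\frac{z+b}\wp\Big). \]
Let $a\mapsto C_a$ be the Carlitz module and $t=t(z)$ the usual parameter at infinity. Thus $1/t$ is additive in $z$ and $1/t(az)=C_a(1/t)$. By \cite{Ge2}, the modular forms are the polynomials in $g\in M_{q-1,0}$ and $h\in S_{q+1,1}$, where
\[ g=1-(T^q-T)t^{q-1}+\cdots,\qquad h=-t+O\big(t^{(q-1)^2+1}\big). \]
Let $F=t^{q+1}+\cdots$ be the appropriate multiple of $h\,\D_1g$. It lies in $\tS^{\,\leqslant1}_{2q+2,2}$, and its coefficient of $X$ is a nonzero multiple of $gh$.

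\begin{thm}\label{t:LevelOne}
For every $\wp$ we have
\[ T_\wp h^2=\wp^2h^2,\qquad T_\wp F=\wp^2F+\wp\,\frac{d\wp}{dT}\,h^2. \]
Hence $T_\wp$ is not diagonalizable on $\tM^{\,\leqslant1}_{2q+2,2}$, although it is diagonalizable on $M_{2q+2,2}$ and on $M_{2q,1}$.
\end{thm}

\begin{proof}
For $f=\sum_{n\geqslant1}a_nt^n$, let $\mu_f$ be the linear form on $\C[Y]$ with $\mu_f(Y^n)=a_{n+1}$. The $1/t(\frac{z+b}\wp)$ are the roots of $C_\wp(Y)=1/t$. Taking the logarithmic derivative gives
\[ \sum_{n\geqslant0}\sum_bt\Big(\frac{z+b}\wp\Big)^{n+1}Y^n=\wp\sum_{r\geqslant0}t^{r+1}C_\wp(Y)^r. \]
So the linear form of $\sum_bf(\frac{z+b}\wp)$ is $R\mapsto\wp\,\mu_f(R\circ C_\wp)$. In particular, $a_1(T_\wp f)=\wp\,a_1(f)$.

Assume $a_1(f)=0$ and put $L_f(a)=\mu_f(C_a)$, an $\F_q$-linear function of $a\in A$. We claim that
\begin{equation}\label{e:L}
L_{T_\wp f}(a)=\wp\,L_f(a\wp).
\end{equation}
We must show that $f(\wp z)$ does not contribute. This means that, for $n\geqslant2$, the expansion of $C_a(Y)C_\wp(Y)^{-n}$ at infinity has no term in $Y^{-1}$. Write $a=a'\wp+a''$ with $\deg a''<\deg\wp$. Then $(C_{a'}\circ C_\wp)\,C_\wp^{-n}$ is a combination of integral powers of $C_\wp$, none of which has such a term, and $C_{a''}C_\wp^{-n}$ has degree $<-1$. This proves \eqref{e:L}.

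We have $S_{2q,1}=\C\,gh$, on which $T_\wp$ acts by $\wp$. The space $S_{2q+2,2}$ is spanned by $h^2$, together with $g^3h$ if $q=2$. Hence the subspace $a_1=0$ of $\tS^{\,\leqslant1}_{2q+2,2}$ has the basis $h^2$, $F$. It is Hecke stable, so by \eqref{e:HeckeComm}
\[ T_\wp h^2=\lambda_\wp h^2,\qquad T_\wp F=\wp^2F+c_\wp h^2 \]
for some constants $\lambda_\wp$ and $c_\wp$.

Now $L_f(1)=a_2$ and $L_f(T)=Ta_2+a_{q+1}$. Also $a_{q+1}(h^2)=0$, by the expansion of $h$ if $q>2$ and by parity if $q=2$. So \eqref{e:L} with $a=1$ gives $\lambda_T=T^2$ and $c_T=T$. For general $a$ and $\wp=T$ it then gives
\[ L_{h^2}(aT)=T\,L_{h^2}(a),\qquad L_F(aT)=T\,L_F(a)+L_{h^2}(a). \]
Therefore $L_{h^2}(a)=a$ and $L_F(a)=da/dT$. Using \eqref{e:L} with $a=1$ once more, we find $\lambda_\wp=\wp^2$ and $c_\wp=\wp\,d\wp/dT$. The latter is nonzero since $\wp$ is separable.

Finally, in level one the Eisenstein spaces have dimension at most one. So do the two spaces of cusp forms, except for $S_{2q+2,2}$ when $q=2$, where $T_\wp$ has the distinct eigenvalues $\wp$ and $\wp^2$.
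\end{proof}

The same Jordan block occurs for every $\G_0(\mathfrak m)$ with $\wp\nmid\mathfrak m$, since $T_\wp$ is given there by the same formula.

\begin{rem}\label{r:NotGeneral}
Theorem \ref{t:Gamma1} does not extend to $\GL_2(A)$. Let $q>p$ and $(k,m,\ell)=(2q+2p,\,p+1,\,p-1)$. Then \eqref{e:NVH} fails at $i=p-1$, because $p\mid\binom{2q+p}{p-1}$ and $h^2\in M_{2q+2,2}$. The only cuspidal monomials in $g$, $h$, $E$ of this weight and type are $h^2E^{p-1}$ and $ghE^p$. So $\tS^{\,\leqslant\ell}_{k,m}$ is a line, and by \eqref{e:CuspEis} the depth filtration of $\tM^{\,\leqslant\ell}_{k,m}$ has a Hecke-stable splitting.
\end{rem}

\begin{thebibliography}{BVdV}

\bibitem[An]{An} H. H. Andersen, {\em BGG categories in prime characteristics}, arXiv:2106.00057.

\bibitem[BV]{BV} A. Bandini, M. Valentino, {\em On the Atkin $U_t$-operator for $\Gamma_1(t)$-invariant Drinfeld cusp forms}, Int. J. Number Theory {\bf 14} (2018); arXiv:1710.01036.

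\bibitem[BVdV]{BVdV} A. Bandini, M. Valentino, S. de Vries, {\em Drinfeld quasi-modular forms of higher level}, arXiv:2502.08263.

\bibitem[B\"o]{Bo} G. B\"ockle, {\em An Eichler--Shimura isomorphism over function fields between Drinfeld modular forms and cohomology classes of crystals}, preprint (2002).

\bibitem[BGP]{BGP} G. B\"ockle, P. M. Gr\"af, R. Perkins, {\em A Hecke-equivariant decomposition of spaces of Drinfeld cusp forms via representation theory, and an investigation of its subfactors}, Res. Number Theory {\bf 7} (2021); arXiv:2103.13126.

\bibitem[BP]{BP} V. Bosser, F. Pellarin, {\em Hyperdifferential properties of Drinfeld quasi-modular forms}, Int. Math. Res. Not. (2008); arXiv:math/0703842.

\bibitem[CG]{CG} Y.-T. Chen, O. Gezmi\c{s}, {\em Nearly holomorphic Drinfeld modular forms and their special values at CM points}, arXiv:2309.01761.

\bibitem[Do]{Do} S. Donkin, {\em On tilting modules for algebraic groups}, Math. Z. {\bf 212} (1993), 39--60.

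\bibitem[Ge1]{Ge1} E.-U. Gekeler, {\em Drinfeld modular curves}, Lecture Notes in Math. {\bf 1231}, Springer, 1986.

\bibitem[Ge2]{Ge2} E.-U. Gekeler, {\em On the coefficients of Drinfeld modular forms}, Invent. Math. {\bf 93} (1988), 667--700.

\bibitem[GV]{GV} O. Gezmi\c{s}, S. C. Venkata, {\em On nearly holomorphic Drinfeld modular forms for admissible coefficient rings}, arXiv:2503.01357.

\bibitem[Go]{Go} D. Goss, {\em $\pi$-adic Eisenstein series for function fields}, Compositio Math. {\bf 41} (1980), 3--38.

\bibitem[Ja]{Ja} J. C. Jantzen, {\em Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[KZ]{KZ} M. Kaneko, D. Zagier, {\em A generalized Jacobi theta function and quasimodular forms}, in: The moduli space of curves, Progr. Math. {\bf 129}, Birkh\"auser, 1995, 165--172.

\bibitem[LM]{LM} W.-C. W. Li, Y. Meemark, {\em Hecke operators on Drinfeld cusp forms}, J. Number Theory {\bf 128} (2008); arXiv:math/0702742.

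\bibitem[PSS]{PSS} A. Pitale, A. Saha, R. Schmidt, {\em Representations of $\SL_2(\mathbb R)$ and nearly holomorphic modular forms}, RIMS K\^oky\^uroku (2015).

\bibitem[Se]{Se} J.-P. Serre, {\em Trees}, Springer, 1980.

\bibitem[Te]{Te} J. T. Teitelbaum, {\em The Poisson kernel for Drinfeld modular curves}, J. Amer. Math. Soc. {\bf 4} (1991), 491--511.

\bibitem[Zh]{Zh} C. Zhu, {\em Derived Ringel duality through finite subquotients of modular category $\mathcal O$}, arXiv:2611.04850.

\end{thebibliography}

\end{document}
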